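# Super-hydrodynamic limits of reaction–diffusion particle systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carinci, De Masi, Giardinà and Presutti found a one-dimensional particle system which, beyond the hydrodynamic time scale, performs a Brownian motion along a family of stationary profiles. We determine the corresponding motion for general multi-species Glauber+Kawasaki dynamics on the $d$-dimensional torus, near a linearly stable manifold of stationary, periodic or travelling solutions of the hydrodynamic equation. With lattice spacing $\epsilon$, the motion is a diffusion at times $\epsilon^{-3}$ if $d=1$. In higher dimension it is deterministic, and takes place at times $\epsilon^{-4}/|\log\epsilon|$ if $d=2$ and $\epsilon^{-4}$ if $d\ge3$. All coefficients are explicit. For limit cycles and for translates of a pattern we also prove, in every dimension, that the phase becomes a Brownian motion at times $\epsilon^{-2-d}$, once the frequency is renormalized.

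## 1. Introduction

We study a lattice gas with $k$ species on $\Lambda_\epsilon=(\epsilon\mathbb Z/\mathbb Z)^d\subset\mathbb T^d$, where $\epsilon^{-1}$ is an integer. A *site* is a pair $i=(x,a)\in\Lambda_\epsilon\times\{1,\dots,k\}$, and $\eta_i\in\{0,1\}$ is its occupation number. A *bond* $e$ joins two sites $i\sim j$ of the same species $a$ at distance $\epsilon$, and has rate $D_e=D_a>0$. The generator is $L=\epsilon^{-2}L^0+L^r$, with
$$
L^0f(\eta)=\sum_eD_e\,[f(\eta^e)-f(\eta)],\qquad L^rf(\eta)=\sum_ic_i(\eta)\,[f(\eta^i)-f(\eta)].\tag{1.1}
$$
Here $\eta^e$ is obtained by exchanging the two ends of $e$, and $\eta^i$ by flipping $\eta_i$. The rate $c_{(x,a)}\ge0$ is an $\epsilon$-independent function of $x$ and of the variables $\eta_{(x+\epsilon y,a')}$, $|y|\le R$, $1\le a'\le k$. It is smooth in $x$ and invariant under $y\mapsto-y$. We assume neither reversibility nor attractiveness. Time $t$ for $L$ corresponds to microscopic time $\epsilon^{-2}t$.

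Put $h_i=(1-2\eta_i)c_i$, and regard $h_i$ and $c_i$ as polynomials which are affine in each variable. Let $F_a(r,\rho)$ and $\bar c_a(r,\rho)$ be their values when $x=r$ and the variables of each species $a'$ equal $\rho_{a'}$. The hydrodynamic equation is [7, 9]
$$
\partial_t\rho=D\Delta\rho+F(r,\rho),\qquad D=\operatorname{diag}(D_a).\tag{1.2}
$$
When (1.2) has a continuous family of stable states, nothing in it restores a displacement along the family. Microscopic effects that vanish in the hydrodynamic limit can then accumulate.

Carinci, De Masi, Giardinà and Presutti [4] exhibited this phenomenon for independent walkers with current reservoirs, and called it the *super-hydrodynamic limit*. Their stationary profiles are indexed by the mass, which is exactly a random walk and so becomes Brownian at microscopic times $\epsilon^{-3}$. They conjectured that such a second scale is universal for current reservoirs, and pointed to the analogy with localized fronts. The general question behind this is what the second scale is, and what happens on it, when the slow variable is not itself a Markov process.

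We answer this question for the systems (1.1). The answer depends on the dimension.

| dimension | microscopic time | motion along the family |
|---|---|---|
| $d=1$ | $\epsilon^{-3}$ | diffusion with drift |
| $d=2$ | $\epsilon^{-4}/\log(1/\epsilon)$ | deterministic flow |
| $d\ge3$ | $\epsilon^{-4}$ | deterministic flow |

Thus the randomness found in [4] on the first new scale is special to one dimension. For $d\ge2$, short-range correlations move the system before the noise does. For limit cycles and for translates of a pattern we follow the system further, up to times $\epsilon^{-2-d}$, where the noise appears. This requires control of the drift with an error $o(\epsilon^d)$, and we construct it to arbitrary order. The topological removal rule of [4] is not of the form (1.1), and we do not treat that model here.

Diffusion along an attracting manifold is classical for finite-dimensional stochastic equations [15, 13]. It is also known for mean-field rotators [1] and for stochastic PDEs [3, 11, 20]. On the lattice, long-time limits are available for the voter model and its perturbations, through coalescing duals [5, 6]. For Glauber+Kawasaki dynamics, Funaki, Landim and Sethuraman [12] obtained the Gaussian fluctuations of a flat interface in $d\le2$, with the reaction accelerated by at most $\sqrt{|\log\epsilon|}$. Their proof uses relative entropy, as in [14]. Corrections of the orders $\epsilon^2|\log\epsilon|$ and $\epsilon^2$ occur in the critical value of the stirred contact process [16], and a first-order correction to the hydrodynamics of asymmetric exclusion was derived in [18]. We know of no earlier derivation of the limits above.

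The proof constructs a polynomial in the centred occupation variables whose drift depends only on the phase, up to an arbitrary power of $\epsilon$. This is the perturbed test function method (see [10]), applied to the dual of the $v$-function hierarchy of [8]. We define the phase by a tracking equation, a device taken from stochastic travelling waves [17]. The expansion closes in all dimensions because of two properties of symmetric exclusion: negative dependence [2, 19], and an entropy bound which replaces gradient estimates for its multi-particle kernel.

Section 2 states the results and Section 3 collects the estimates on exclusion. Section 4 shows that the system stays near the manifold. Section 5 solves the Poisson equation, and Section 6 identifies the limits.

## 2. Definitions and main results

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mathbb T^d;\mathbb R^k)$, and also for $\epsilon^d\sum_iu_iv_i$ on the lattice. The lattice Laplacian is $\Delta_\epsilon$, and $p_t=e^{tD\Delta_\epsilon}$. For $\theta\in\mathbb R^p$ we write $\partial_\nu=\partial/\partial\theta_\nu$.

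**Definition 2.1** (Stable manifold). Let $m_\theta:\mathbb T^d\to[0,1]^k$ be smooth in $(\theta,r)$ and $\mathbb Z^p$-periodic in $\theta$. Suppose that, for some $\omega\in\mathbb R^p$, the function $t\mapsto m_{\theta+\omega t}$ solves (1.2) for every $\theta$. Put $\mathcal A_\theta=D\Delta+\partial_\rho F(r,m_\theta)$, and let $U_\theta(t)$ be the solution operator of $\dot v=\mathcal A_{\theta+\omega t}v$. We call the family *stable* if there are smooth periodic $\psi_\theta=(\psi^1_\theta,\dots,\psi^p_\theta)$ and $C,c>0$ such that
$$
\langle\psi^\mu_\theta,\partial_\nu m_\theta\rangle=\delta_{\mu\nu},\qquad(\omega\cdot\partial_\theta+\mathcal A_\theta^*)\psi_\theta=0,\tag{2.1}
$$
and $\|U_\theta(t)v\|_\infty\le Ce^{-ct}\|v\|_\infty$ whenever $\langle\psi_\theta,v\rangle=0$.

This is the usual linear stability condition. For instance, if the $D_a$ are equal and $F$ does not depend on $r$, it holds for every linearly stable limit cycle of $\dot\rho=F(\rho)$.

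Put $\Pi_\theta=\sum_\nu\partial_\nu m_\theta\langle\psi^\nu_\theta,\cdot\rangle$. The solution operator of the damped equation $\dot v=(\mathcal A-\Pi)_{\theta+\omega t}v$ is
$$
\hat U_\theta(t)=U_\theta(t)(1-\Pi_\theta)+e^{-t}U_\theta(t)\Pi_\theta .
$$
It decays exponentially. By parabolic smoothing, so does the supremum of its kernel for $t\ge1$.

**Definition 2.2** (Initial conditions). We suppose that $\langle\phi,\eta_0\rangle\to\langle\phi,\rho_{\rm init}\rangle$ for every continuous $\phi$. We also suppose that the solution of (1.2) starting from $\rho_{\rm init}$ satisfies $\|\rho_t-m_{\theta_0+\omega t}\|_\infty\to0$ as $t\to\infty$, for some $\theta_0$.

Both definitions are in force from now on.

### *Attraction to the manifold*

**Theorem 2.3.** There are a continuous adapted process $\theta_t=\theta_t^\epsilon\in\mathbb R^p$ and times $t_\epsilon=O(|\log\epsilon|)$ such that $\sup_{t\le t_\epsilon}|\theta_t-\theta_0-\omega t|\to0$ in probability and, for every $K$,
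$$
\lim_{\epsilon\to0}P\Big[\sup_{t_\epsilon\le t\le\epsilon^{-K}}\|p_\epsilon(\eta_t-m_{\theta_t})\|_\infty\le\epsilon^{1/6}\Big]=1.
$$

The macroscopic profile is therefore described by $\theta_t$ at all polynomial times.

### *The coefficients*

Evaluate $F$, $\bar c$ and their derivatives at $(r,m_\theta(r))$, and put $\chi_a=m_a(1-m_a)$. The covariance of the noise is
$$
\Sigma^{\mu\nu}(\theta)=\sum_a\int\big(2D_a\chi_a\nabla\psi^\mu_a\cdot\nabla\psi^\nu_a+\bar c_a\psi^\mu_a\psi^\nu_a\big)\,dr .
$$
The drift involves the source $S$ of pair correlations and the response $H$ of the phase to them:
$$
S_{aa'}=\chi_{a'}\frac{\partial F_a}{\partial\rho_{a'}}+\chi_a\frac{\partial F_{a'}}{\partial\rho_a}+\delta_{aa'}\big(\bar c_a-(1-2m_a)F_a-2D_a|\nabla m_a|^2\big),\qquad
H_{aa'}=\sum_{a''}\psi_{a''}\frac{\partial^2F_{a''}}{\partial\rho_a\partial\rho_{a'}}.
$$
Like $\psi$, the quantities $H$, $Q$ and $b$ have $p$ components.

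**For $d=1$,** let $v_t=\hat U_\theta(t)v$ and define a symmetric bilinear form by
$$
Q[v,v]=\int_0^\infty\Big(\langle v_t,Hv_t\rangle+2\sum_\nu\langle\psi^\nu,v_t\rangle\langle\partial_\nu\psi,v_t\rangle\Big)dt,\tag{2.2}
$$
with $H$ and $\psi$ taken at $\theta+\omega t$. Its kernel is continuous, because the kernel of the integrand is continuous and $O(t^{-1/2}e^{-ct})$. Set
$$
b(\theta)=\frac12\sum_{a,a'}\int Q_{aa'}(r,r)S_{aa'}(r)\,dr.\tag{2.3}
$$

**For $d=2$,** set
$$
b(\theta)=\sum_{a,a'}\int\frac{H_{aa'}(r)S_{aa'}(r)}{4\pi(D_a+D_{a'})}\,dr.\tag{2.4}
$$

**For $d\ge3$,** clusters of more than two particles contribute as well. Freeze the rates at $r$ and work on $\mathbb Z^d\times\{1,\dots,k\}$. Let $h_i^B$ be the mixed derivative of $h_i$ in the variables of the set $B$, evaluated at the constant profile $m_\theta(r)$. For $|A|\ge2$ put
$$
H_A=\sum_a\psi_a\,h^A_{(0,a)},\qquad s_A=\sum_{i\in A}h_i^{A\setminus i}\prod_{j\in A\setminus i}\chi_j-\gamma_A.\tag{2.5}
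$$
Here $\gamma_A=D_a(z\cdot\nabla m_a)^2$ if $A$ is a bond of species $a$ with unit direction $z$, and $\gamma_A=0$ otherwise. We use (2.5) in all dimensions. By the reflection symmetry of the rates, there is a smooth $J$ with
$$
D\Delta_\epsilon m_\theta+h(m_\theta)=\omega\cdot\partial_\theta m_\theta+\epsilon^2J+O(\epsilon^3).\tag{2.6}
$$
Let $A_t$ be the exclusion process on $\mathbb Z^d\times\{1,\dots,k\}$ with rates $D_a$, started from $A$. Set
$$
b(\theta)=\langle\psi,J\rangle+\int\sum_{|A|\ge2}H_A(r)\int_0^\infty E_A[s_{A_t}(r)]\,dt\,dr.\tag{2.7}
$$
The sum is finite, and the time integral converges by transience.

Finally, let $\bar b(\theta)=\lim_{T\to\infty}T^{-1}\int_0^Tb(\theta+\omega t)\,dt$, and define $\bar\Sigma$ in the same way. These limits are uniform in $\theta$, by periodicity.

### *Super-hydrodynamic limit*

Put
$$
\lambda=\lambda_\epsilon=\begin{cases}\epsilon,&d=1,\\ \epsilon^2|\log\epsilon|,&d=2,\\ \epsilon^2,&d\ge3.\end{cases}
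$$

**Theorem 2.4** (Super-hydrodynamic limit). The process $\theta_{t/\lambda}-\omega t/\lambda$ converges in law, locally uniformly in $t$, to a process $Z$ with $Z_0=\theta_0$.

- If $d=1$, then $Z$ is the diffusion with generator $\frac12\sum\bar\Sigma^{\mu\nu}\partial_\mu\partial_\nu+\bar b\cdot\partial_\theta$.
- If $d\ge2$, then $Z$ is the solution of $\dot Z=\bar b(Z)$.

**Theorem 2.5** (The Brownian scale). Let $d\ge1$, and suppose that one of the following holds.

- (a) *Limit cycle:* $p=1$ and $\omega\ne0$.
- (b) *Translates of a pattern:* the rates do not depend on $x$, and $m_\theta(r)=m(r-\theta)$ with $\theta\in\mathbb R^p\subset\mathbb R^d$.

Then there are constants $\omega_\epsilon=\omega+\lambda(\bar b+o(1))$ such that
$$
\theta_{\epsilon^{-d}t}-\omega_\epsilon\epsilon^{-d}t
$$
converges in law, locally uniformly in $t$, to a Brownian motion with covariance $\bar\Sigma$ started at $\theta_0$. In case (b), if $\omega=0$ and $m$ is even, one can take $\omega_\epsilon=0$.

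When $\omega=0$ the proofs are local in $\theta$. If Definition 2.1 holds only on an open set of parameters, they give Theorem 2.4 up to the exit time from a compact subset.

As an example, take $k=2$ and $D_1=D_2=D$. Let an empty site be filled at a rate equal to the fraction of its neighbours that are occupied. Let a particle die at rate one when the other species is present at the same point. Then $F_a=\rho_a(1-\rho_1-\rho_2)$, and $m_\theta=(\theta,1-\theta)$ is stable for $0<\theta<1$, with $\psi=(1-\theta,-\theta)$. In $d=2$, formula (2.4) gives
$$
\dot Z=\frac{Z(1-Z)(2Z-1)}{4\pi D}.
$$
The two species coexist neutrally according to (1.2), but on the super-hydrodynamic scale the majority grows deterministically.

## 3. Estimates for the exclusion process

An *array* $f=(f_A)$ is indexed by sets of sites whose cardinality, the *degree*, is bounded independently of $\epsilon$. Its part of degree $n$ is $f_n$. We use the norms
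$$
\|f\|_1=\sum_A|f_A|,\qquad\|f\|_*=|f_\emptyset|+\epsilon^{-d}\max_i\sum_{A\ni i}|f_A|,
$$
and $\|\cdot\|$ denotes either one. Note that $\epsilon^d\|f\|_*\le\|f\|_1\le k\|f\|_*$. Constants may depend on the degree. We write $X\lesssim Y$ for $X\le C|\log\epsilon|^CY$.

Let $(\mathcal Sf)_A=\epsilon^{-2}\sum_eD_e(f_{A^e}-f_A)$. This symmetric operator generates the exclusion process $A_t$, with semigroup $P_t$. A set is *in contact* if two of its sites are within distance $C_0\epsilon$, and *in triple contact* if three are. Here $C_0$ is any fixed constant. The corresponding indicators are $\mathbf 1_c$ and $\mathbf 1_{cc}$. Put
$$
\pi(t)=(1+\epsilon^{-2}\min(t,1))^{-d/2}.
$$

We use two known facts about symmetric exclusion on a finite graph, started from a product measure (possibly deterministic). Both follow from the strong Rayleigh property [2, Proposition 5.1 and Theorem 4.9], [19].

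- **(N)** The probability that all sites of a set $B$ are occupied at time $t$ is at most the product of the one-site probabilities.
- **(R)** The number of particles in $B$ at time $t$ has the law of a sum of $|B|$ independent Bernoulli variables.

We identify an array of degree $n$ with a symmetric function on $n$-tuples which vanishes when two sites coincide. The norms extend to all functions on tuples in the obvious way. Let $I_t=p_t^{\otimes n}$ be the semigroup of independent walks, and let $\mathbf 1_{\ne}$ be the restriction to tuples of distinct sites. The indicator $\mathbf 1_c$ includes this restriction.

**Lemma 3.1.** We have $\|P_tf\|\le\|f\|$ and
$$
\|\mathbf 1_cP_tf\|\le C\pi(t)\|f\|,\quad\|\mathbf 1_{cc}P_tf\|_1\le C\pi(t)^2\|f\|_1,\quad\max_{|A|\ge2}|(P_tf)_A|\le C\epsilon^d\pi(t)\|f\|_*.\tag{3.1}
$$
For fixed $T$ and $\epsilon^2\le t\le T$,
$$
\|(P_t-I_t)f\|\le C(\epsilon^2/t)^{1/3}\|f\|,\qquad\|\mathbf 1_c(P_t-I_t)f\|_1\le C\pi(t)(\epsilon^2/t)^{1/3}\|f\|_1.\tag{3.2}
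$$

**Proof.** By (N),
$$
P_Y[B\subset A_t]\le\prod_{i\in B}\sum_{y\in Y}p_t(y,i).
$$
Each factor is at most $C\pi(t)$, and its sum over $i$ is $|Y|$. Summing over nearby pairs or triples gives the bounds in $\|\cdot\|_1$. For the other bounds, include the distinguished site $j$ in $B$, keep its factor, and use
$$
\sum_Y|f_Y|\sum_{y\in Y}p_t(y,j)\le\epsilon^d\|f\|_*.
$$

On tuples of distinct sites, the generator of labelled stirring minus that of $I_t$ is an operator $\mathcal K$. The function $\mathcal K\phi$ is the sum, over pairs of coordinates occupying the two ends $i,j$ of a bond $e$, of
$$
\epsilon^{-2}D_e[\phi(i,j)+\phi(j,i)-\phi(i,i)-\phi(j,j)].
$$
Thus $\mathcal K$ is a mixed second difference followed by a restriction to contact. Both generators are symmetric, so Duhamel's formula gives
$$
(P_t-I_t)f=\int_0^tI_{t-s}\mathcal K^TP_sf\,ds,\qquad(P_t\mathbf 1_{\ne}-\mathbf 1_{\ne}I_t)\phi=\int_0^tP_{t-s}\mathcal KI_s\phi\,ds.
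$$
By (3.1) and the gradient bound for one walk, the first integrand has norm at most $C(t-s+\epsilon^2)^{-1}\pi(s)\|f\|$. Integration gives the first part of (3.2).

For the second part, write
$$
P_tf-\mathbf 1_{\ne}I_tf=P_{t/2}\mathbf 1_{\ne}(P_{t/2}-I_{t/2})f+(P_{t/2}\mathbf 1_{\ne}-\mathbf 1_{\ne}I_{t/2})I_{t/2}f.
$$
The first term is covered by the bounds already proved. For $s\ge t/2$ we have $\|\mathcal KI_sf\|_1\le Ct^{-1}\pi(t)\|f\|_1$. Hence the second term has mass at most $Ct^{-1}\pi(t)\|f\|_1\int_0^t\pi(s)\,ds$ on sets in contact, which suffices. ∎

For a function $w$ on sites put $w_A=\prod_{i\in A}w_i$ and $f(w)=\sum_Af_Aw_A$. Call $w$ *good* if $\|w\|_\infty\le1$ and $\|p_\epsilon w\|_\infty\le\epsilon^{1/6}$.

**Lemma 3.2.** If $w$ is good, then $|(P_\epsilon f)(w)|\le C\sum_n\epsilon^{n/6}\|f_n\|_1$.

**Proof.** It suffices to take $f=\mathbf 1_{\{A\}}$ with $|A|=n$. Stir independent spins $\zeta_i=\pm1$ with means $w_i$ for a time $\epsilon$. By duality, $(P_\epsilon f)(w)=E\prod_{i\in A}\zeta_i$.

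By (R), symmetric functions of $(\zeta_i)_{i\in A}$ have the same expectations as for $n$ independent spins with some means $r_1,\dots,r_n$. Therefore $E\prod_A\zeta_i=\prod_lr_l$, and
$$
\sum_lr_l^2=\Big(\sum_{i\in A}E\zeta_i\Big)^2-\sum_{i\ne j\in A}E\zeta_i\zeta_j\le C\epsilon^{1/3}.
$$
The last inequality uses goodness and (3.2). Thus $|r_l|\le C\epsilon^{1/6}$ for every $l$. ∎

For an array $g$ with $g_\emptyset=0$ we write $\tilde g=(1-\mathcal S)g$ and $(\nabla_eg)_A=\epsilon^{-1}(g_{A^e}-g_A)$. Put $\lambda'=\epsilon^2|\log\epsilon|$ if $d=1$, and $\lambda'=\epsilon^2$ if $d\ge2$.

**Lemma 3.3.** We have $\|g\|\le\|\tilde g\|$ and
$$
\|\mathbf 1_cg\|\le C\lambda\|\tilde g\|,\quad\|\mathbf 1_{cc}g\|_1\le C\lambda'\|\tilde g\|_1,\quad\max_{|A|\ge2}|g_A|\le C\epsilon^d\lambda\|\tilde g\|_*,\tag{3.3}
$$
$$
\sum_e\|\mathbf 1_c\nabla_eg\|_1\lesssim\lambda^{1/2}\|\tilde g\|_1,\qquad\sum_e\|\nabla_eg\|_1^2\lesssim\epsilon^d\|\tilde g\|_*\|\tilde g\|_1.\tag{3.4}
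$$
If $w$ is good, then $|g(w)|\le C\epsilon^{1/6}\|\tilde g\|_1$.

**Proof.** Since $g=\int_0^\infty e^{-t}P_t\tilde g\,dt$, the first bound and (3.3) follow from Lemma 3.1. For the last assertion, bound the part $t\le\epsilon$ of the integral trivially and apply Lemma 3.2 to the rest.

For (3.4) we may assume $\tilde g\ge0$ and $\|\tilde g\|_1=1$. Then $g$ is a probability vector on polynomially many sets. Multiply $-\mathcal Sg=\tilde g-g$ by $\log g\le0$ and sum over the support of $g$. This gives
$$
\sum_{A,e}\frac{(\nabla_eg)_A^2}{g_A+g_{A^e}}\le C\sum_A(\tilde g_A-g_A)\log g_A\le-C\sum_Ag_A\log g_A\le C|\log\epsilon|.
$$
Only bonds meeting $A$ contribute. Apply Cauchy–Schwarz over the pairs $(A,e)$ with $A$ in contact, and use (3.3), to obtain the first inequality in (3.4). For the second, apply it for each fixed $e$ and use $\sum_{A\cap e\ne\emptyset}g_A\le2\epsilon^d\|g\|_*$. ∎

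## 4. Convergence to the manifold

Put $u_t=p_\epsilon\eta_t$, and regard lattice functions as step functions on $\mathbb T^d$.

**Lemma 4.1.** Fix $T$ and $K$. From any initial configuration, with probability $1-O(\epsilon^K)$, the function $u_t$ stays within uniform distance $C_T\epsilon^{1/5}$ on $[0,T]$ of the solution of (1.2) with initial datum $u_0$.

**Proof.** For fixed $t$, Dynkin's formula gives
$$
u_t=p_tu_0+\int_0^tp_{\epsilon+t-s}h(\eta_s)\,ds+M_t.
$$
Each coordinate of $M_t$ is the terminal value of a martingale whose jumps and predictable bracket are at most $C\epsilon^{d/2}$. By the Bernstein inequality for martingales, $|M_t|\le\epsilon^{1/5}$ outside an event of superpolynomially small probability.

The operator $L^r$ is bounded on monomials of bounded degree. Duhamel's formula and (3.2) therefore give
$$
E[h_i(\eta_{s+\epsilon})\mid\mathcal F_s]=h_i(u_s)+O(\epsilon^{1/3})=F_a(x,u_s(x))+O(\epsilon^{1/3}).
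$$
The second equality holds because $u_s$ has discrete gradient $O(\epsilon^{-1/2})$.

Replacing $h(\eta_s)$ in the integral by its conditional expectation given $\mathcal F_{s-\epsilon}$ costs $O(\epsilon^{1/2})$ in every $L^q$. Indeed, the difference is an integral over $s_0\in[0,\epsilon)$ of sums along $s_0+\epsilon\mathbb N$, and each sum has $O(\epsilon^{-1})$ bounded martingale increments. Hence, outside an event of superpolynomially small probability,
$$
u_t=p_tu_0+\int_0^tp_{t-s}F(\cdot,u_s)\,ds+O(\epsilon^{1/5}).
$$

Take a union bound over the sites and over a time grid of mesh $\epsilon^{d+2}$. With the required probability, every cell of the grid contains at most $\epsilon^{-1/10}$ jumps. Each jump changes $u$ by $O(\epsilon^{d/2})$, so the estimate holds for all $t\le T$.

By the local limit theorem, $p_t$ differs from the continuum heat operator by $O(\min(1,\epsilon t^{-1/2}))$ in the uniform operator norm. On $u_0$ the two differ by $O(\epsilon^{1/2})$. Gronwall's lemma concludes the proof. ∎

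**Proof of Theorem 2.3.** The functions $u_0$ are bounded and converge weakly to $\rho_{\rm init}$, so their heat evolutions converge uniformly at each positive time. By Gronwall's lemma and Lemma 4.1, $\|u_t-\rho_t\|_\infty\to0$ in probability for every fixed $t>0$. We can thus choose $t_0=t_0(\epsilon)\le|\log\epsilon|$, diverging slowly, such that $\|u_{t_0}-m_{\theta_0+\omega t_0}\|_\infty\to0$ in probability.

Set $\theta_t=\theta_0+\omega t$ for $t\le t_0$. For $t\ge t_0$ define
$$
\dot\theta=\omega+\xi,\qquad\xi=\langle\psi_\theta,w\rangle,\qquad w=\eta-m_\theta.\tag{4.1}
$$
Consider an interval $[t_1,t_1+T]$ with $t_1\ge t_0$. Let $\rho$ solve (1.2) with $\rho_{t_1}=u_{t_1}$, and put $v=\rho-m_\theta$ and $y=\|v_{t_1}\|_\infty$. On the event of Lemma 4.1,
$$
\dot v=(\mathcal A-\Pi)_{\theta_t}v+O(\|v\|_\infty^2+\epsilon^{1/5}).
$$
By Gronwall's lemma, both $\|v_t\|_\infty$ and $|\theta_t-\theta_{t_1}-\omega(t-t_1)|$ are at most $C_T(y+\epsilon^{1/5})$ on the interval. Comparing with $\hat U_{\theta_{t_1}}$, we get
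$$
\|v_{t_1+T}\|_\infty\le Ce^{-cT}y+C_T(y^2+\epsilon^{1/5}).
$$

Fix $T$ with $Ce^{-cT}\le1/4$, and let $y_n$ be the value of $y$ at $t_1=t_0+nT$. If $y_0$ is small, then $y_{n+1}\le y_n/2+C\epsilon^{1/5}$ for all $n\le\epsilon^{-K}$, with probability tending to one. After $O(|\log\epsilon|)$ steps we have $y_n\le C\epsilon^{1/5}$. During these steps $\theta_t-\omega t$ moves by at most $C(y_0+\epsilon^{1/5}|\log\epsilon|)$. ∎

## 5. The Poisson equation

After time $t_0$, the pair $(\eta,\theta)$ is a Markov process with generator $\mathcal G=L+(\omega+\xi)\cdot\partial_\theta$. We apply $\mathcal G$ to polynomials
$$
f=\sum_Af_A(\theta)w_A,\qquad w=\eta-m_\theta,
$$
with smooth periodic coefficients, and identify a polynomial with its array. Products are reduced using $w_i^2=(1-2m_i)w_i+\chi_i$. The constant term $f_\emptyset$ is the expectation of $f$ under the product measure with profile $m_\theta$.

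From now on, norms are maximized over $\theta$. Each bound with $C$ or $\lesssim$ is also meant for the $\theta$-derivatives of any fixed order, with finitely many derivatives allowed on the right. This causes no difficulty, because $\mathcal S$ does not depend on $\theta$ and all expansions have finitely many steps.

### 5.1 The generator on polynomials

Expand $h_i=\sum_Bh_i^Bw_B$ around $m_\theta$. Let $n_0\ge2$ bound the number of variables in $h_i$. A direct computation gives
$$
\begin{aligned}
\mathcal Gf={}&(\mathcal Sf)(w)+\sum_A(\omega+\xi)\cdot\partial_\theta f_A\,w_A\\
&+\sum_Af_A\sum_{i\in A}\Big[O(\epsilon^2)+\sum_jM_{ij}w_j+\sum_{|B|\ge2}h_i^Bw_B\Big]w_{A\setminus i}\\
&-\epsilon^{-2}\sum_Af_A\sum_{e=\{i,j\}\subset A}D_e\big[(m_j-m_i)^2+2(m_j-m_i)(w_j-w_i)\big]w_{A\setminus e}.
\end{aligned}\tag{5.1}
$$
Here the term $O(\epsilon^2)$ is the deterministic error in (2.6), and
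$$
M_{ij}=h_i^{\{j\}}-\epsilon^d\,\partial_\theta m_i\cdot\psi_j.
$$
To obtain the last line of (5.1), note that an exchange across $e=\{i,j\}\subset A$ changes $w_iw_j$ by $-(m_j-m_i)(\eta_j-\eta_i)$. One then adds and subtracts the contribution of $e$ to $\Delta_\epsilon m_i$ and $\Delta_\epsilon m_j$.

Write $\mathcal G=\mathcal G_0+\mathcal G_++\mathcal G_-$, as follows.

- $\mathcal G_0=\mathcal S+\omega\cdot\partial_\theta+\mathcal B$, where $\partial_\theta$ acts on the coefficients and $\mathcal B$ collects the terms $M_{ij}w_jw_{A\setminus i}$ with no repeated site. It preserves the degree.
- $\mathcal G_+$ collects the terms $h_i^Bw_Bw_{A\setminus i}$ with $|B|\ge2$, and the terms of $\xi\cdot\partial_\theta f_A\,w_A$, that have no repeated site. It raises the degree.
- $\mathcal G_-$ is the rest. It lowers the degree by at most $n_0$.

The operators $\mathcal B$ and $\mathcal G_+$ are bounded in both norms.

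**Lemma 5.1.** If $g_\emptyset=0$, then
$$
\|\mathcal G_-g\|_1\lesssim\lambda^{1/2}\|\tilde g\|_1,\qquad\|\mathcal G_-g\|_*\le C\|\tilde g\|_*,\qquad|(\mathcal G_-g)_\emptyset|\le C\lambda\|\tilde g\|_1.
$$

**Proof.** The error from (2.6) has norm $O(\epsilon^2)\|g\|$. The terms in which $\xi$ produces a repeated site have norm $O(\epsilon^d)\|g\|$. The terms in which $h_i$ produces a repeated site, and those containing $(m_j-m_i)^2$, have bounded local coefficients and involve only sets in contact. By (3.3), all these terms have norm at most $C\lambda\|\tilde g\|$.

The only remaining term is
$$
(\mathcal Dg)_B=2\epsilon^{-2}\sum_{i\in B}\ \sum_{j\sim i,\ j\notin B}D_{\{i,j\}}(m_j-m_i)\,g_{B\cup j}.
$$
It has no constant term, and $\|\mathcal Dg\|_*\le C\epsilon^{-1}\|\mathbf 1_cg\|_*\le C\|\tilde g\|_*$.

For the other norm, pair opposite neighbours $j_\pm$ of $i$. If neither is in $B$, their joint contribution is
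$$
O(\epsilon^{-1})\,(g_{B\cup j_+}-g_{B\cup j_-})+O(1)\,g_{B\cup j_-}.
$$
The two sets are joined by two exchanges through a set in contact. If exactly one of $j_\pm$ is in $B$, the set which occurs is in triple contact. Hence
$$
\|\mathcal Dg\|_1\le C\Big(\sum_e\|\mathbf 1_c\nabla_eg\|_1+\|\mathbf 1_cg\|_1+\epsilon^{-1}\|\mathbf 1_{cc}g\|_1\Big),
$$
and Lemma 3.3 applies. ∎

**Lemma 5.2.** For small $\epsilon$ there is a degree-preserving linear map $\mathcal R$, vanishing in degree zero, such that $g=\mathcal Rf$ satisfies
$$
\mathcal G_0g=-(f-f_\emptyset),\qquad\|\tilde g\|\le C\|f\|.
$$

**Proof.** In degree $n\ge1$, let $\mathcal U_\theta$ solve
$$
\dot{\mathcal U}=\mathcal U(\mathcal S+\mathcal B_{\theta+\omega t}),\qquad\mathcal U(0)=1.
$$
We claim that, for fixed $t>0$ and in both operator norms, $\mathcal U_\theta(t)$ is within $o(1)$ of the $n$-th tensor power of the transposed kernel of $\hat U_\theta(t)$, sampled on the lattice. The error is uniform in $\theta$.

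Expand $\mathcal U$ in its Dyson series in $\mathcal B$, which converges uniformly in $\epsilon$. In each term we may assume that all time increments are bounded below, at an arbitrarily small cost. By (3.2), we can replace each $P_s$ by $I_s$.

Next, $\mathcal B$ is the sum of the actions of $M^T$ on the $n$ coordinates, followed by $\mathbf 1_{\ne}$. We can drop this restriction. For the local part of $M$, its effect after a semigroup is bounded by the mass in contact, which is $O(\pi(s))$. For the nonlocal part it is $O(\epsilon^d)$.

What remains is the tensor power of the one-particle lattice evolution. Apply the local limit theorem in each term of its Dyson series, and use $\sum_{j\text{ of species }a'}h_i^{\{j\}}=\partial F_a/\partial\rho_{a'}+O(\epsilon)$. This identifies the limit as $\hat U_\theta(t)$ and proves the claim.

Choose $T$ so large that the kernel of $\hat U_\theta(T)$ is small. Then $\|\mathcal U_\theta(T)\|\le1/2$ for small $\epsilon$, and so $\|\mathcal U_\theta(t)\|\le Ce^{-ct}$. Define
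$$
\mathcal Rf(\theta)=\int_0^\infty\mathcal U_\theta(t)f(\theta+\omega t)\,dt.\tag{5.2}
$$
This solves the equation and is bounded. Its derivatives are bounded by induction from
$$
\partial_\nu\mathcal Rf=\mathcal R\big(\partial_\nu f+(\partial_\nu\mathcal B)\mathcal Rf\big).
$$
Finally, $\tilde g=f-f_\emptyset+(1+\omega\cdot\partial_\theta+\mathcal B)g$. ∎

### 5.2 Solution to arbitrary order

**Proposition 5.3.** Fix $K$, and let $\|f\|_1\lesssim1$. There are a polynomial $g$ with $g_\emptyset=0$ and a function $\bar f(\theta)$, both linear in $f$, such that
$$
f+\mathcal Gg=\bar f(\theta)+O(\epsilon^K)\qquad\text{whenever $w$ is good.}
$$
Moreover $\|\tilde g\|\lesssim\|f\|$ and $|\bar f-f_\emptyset|\lesssim\lambda\|f\|_1$.

**Proof.** Put $\delta=\epsilon^{1/(2n_0+2)}\ge\epsilon^{1/6}$ and $[f]=\sum_n\delta^n\|f_n\|_1$. Note that $\lambda^{1/2}\delta^{-n_0}\le\delta$.

*Step 1: reduction to high degree or small coefficients.* Let $\mathcal T=(\mathcal G_++\mathcal G_-)\mathcal R$. Lemmas 5.1 and 5.2 give $\|\mathcal Tf\|\lesssim\|f\|$ and $[\mathcal Tf]\lesssim\delta[f]$. Since $f+\mathcal G\mathcal Rf=f_\emptyset+\mathcal Tf$, we have
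$$
f+\mathcal G\sum_{l<N}\mathcal R\mathcal T^lf=\bar f+\mathcal T^Nf,\qquad\bar f:=\sum_{l<N}(\mathcal T^lf)_\emptyset.\tag{5.3}
$$
Choose $N>n_0$ with $\delta^N\le\epsilon^{K+1}$. Then $[\mathcal T^Nf]\lesssim\epsilon^{K+1}$. The bound on $\bar f-f_\emptyset$ follows from the last estimate of Lemma 5.1.

*Step 2: smoothing the remainder.* A polynomial with small $[\cdot]$ need not be pointwise small, but Lemma 3.2 shows that it becomes so after stirring. For a polynomial $\phi$, put
$$
g'=\int_0^\epsilon P_t(\phi-\phi_\emptyset)\,dt.
$$
Then $\|g'\|\le\epsilon\|\phi\|$ and $\|\tilde g'\|\le3\|\phi\|$. Also
$$
\phi+\mathcal Gg'=P_\epsilon\phi+\mathcal T'\phi,\qquad\mathcal T'\phi:=(\mathcal G-\mathcal S)g'.
$$
By Lemma 5.1,
$$
\|\mathcal T'\phi\|_1\lesssim\epsilon^{1/2}\|\phi\|_1,\qquad[\mathcal T'\phi]\lesssim\delta[\phi],\qquad\|\mathcal T'\phi\|_*\le C\|\phi\|_*.
$$
Start from $\phi=\mathcal T^Nf$ and iterate $2K+2$ times. For good $w$, Lemma 3.2 bounds each resulting term $P_\epsilon\mathcal T'^l\phi$ by $C[\mathcal T'^l\phi]\lesssim\epsilon^{K+1}$. The final remainder has $\|\cdot\|_1\lesssim\epsilon^{K+1}$. Let $g$ be the sum of the correctors from the two steps. ∎

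## 6. Super-hydrodynamic limit

Apply Proposition 5.3, with $K=d+2$, to the components of $f=\mathcal G(\theta+\xi)-\omega$. In (5.1) the leading linear terms cancel by (2.1). This leaves $\|f_1\|_*\le C\epsilon$ and
$$
f_\emptyset=\epsilon^2\langle\psi,J\rangle+\epsilon^d\sum_\nu\langle\chi\psi^\nu,\partial_\nu\psi\rangle+o(\lambda).\tag{6.1}
$$
The part $f_{\ge2}$ of degree at least two has bounded $\|\cdot\|_*$. It is the sum of the local array
$$
f^{\rm loc}_A=\epsilon^d\sum_i\psi_ih_i^A,\qquad|A|\ge2,
$$
and the degree-two part of $\sum_\nu\xi^\nu\langle\partial_\nu\psi,w\rangle$.

Define $\Theta=\theta+\xi+g$ and $b_\epsilon=\bar f$. For good $w$, Proposition 5.3 and Lemma 3.3 give
$$
\mathcal G\Theta=\omega+b_\epsilon(\theta)+O(\epsilon^{d+2}),\qquad|\Theta-\theta|\lesssim\epsilon^{1/6}.\tag{6.2}
$$
Furthermore,
$$
|b_\epsilon|\lesssim\lambda,\qquad\|\tilde g\|_*\lesssim1,\qquad\|\tilde g_1\|_1\lesssim\lambda^{1/2}.\tag{6.3}
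$$
The last bound holds because a term of degree one comes either from $f_1$ or from an application of $\mathcal G_-$.

### 6.1 The drift

**Proposition 6.1.** The functions $b_\epsilon/\lambda$ converge uniformly to $b$, and $b$ is Lipschitz.

**Proof.** In (5.3), a constant term other than $f_\emptyset$ is produced by a final application of $\mathcal G_-$, at cost $C\lambda$. An earlier application of $\mathcal G_-$, or the use of $f_1$, costs a further factor $\lesssim\lambda^{1/2}$. Therefore
$$
b_\epsilon=f_\emptyset+(\mathcal G_-q)_\emptyset+o(\lambda),\qquad q=\sum_{l\le N-2}\mathcal R(\mathcal G_+\mathcal R)^lf_{\ge2}.\tag{6.4}
$$
Only the degrees $2,\dots,n_0$ of $q$ matter. In those degrees,
$$
\tilde q=f_{\ge2}+(1+\omega\cdot\partial_\theta+\mathcal B+\mathcal G_+)q.\tag{6.5}
$$
The array $\tilde q$ and its $\theta$-derivatives are bounded, with no logarithmic factor. The first two terms in (6.4) thus have derivatives $O(\lambda)$, so any limit of $b_\epsilon/\lambda$ is Lipschitz and it suffices to prove pointwise convergence.

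From (5.1),
$$
(\mathcal G_-q)_\emptyset=\sum_As^\epsilon_Aq_A-\epsilon^d\sum_{i\ne j}q_{\{i,j\}}\,(\partial_\theta m_i\cdot\psi_j)\,\chi_j.\tag{6.6}
$$
The array $s^\epsilon$ is supported on sets of diameter $O(\epsilon)$. For such a set near $r$, it equals $s_A(r)+O(\epsilon)$ with $s_A$ as in (2.5). By the symmetry of $\mathcal S$,
$$
\sum_As^\epsilon_Aq_A=\sum_A\tilde q_AV_A,\qquad V_A=\int_0^\infty e^{-t}E_A[s^\epsilon_{A_t}]\,dt.
$$
Lemma 3.1 gives $|V_A|\le C\lambda$. For $|A|\ge3$ it gives $|V_A|\le C\lambda'$, which is $o(\lambda)$ when $d\le2$.

For pairs we need two identities. The sum of $s_{\{(0,a),j\}}$ over the sites $j\ne(0,a)$ of species $a'$ is $S_{aa'}$. This follows from (2.5) and $-2\chi_ah_i^{\{i\}}=\bar c_a-(1-2m_a)F_a$. Also, the sum of $H_A$ over pairs with species $a,a'$ is $H_{aa'}$ if $a\ne a'$, and $H_{aa}/2$ if $a=a'$.

Let $G^a_t$ be the heat kernel of $D_a\Delta$ on $\mathbb T^d$. The second part of (3.2) and the local limit theorem give, uniformly in $A=\{(x,a),(x',a')\}$,
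$$
E_A[s^\epsilon_{A_t}]=\epsilon^d\int G_t^a(x,r)G_t^{a'}(x',r)S_{aa'}(r)\,dr+o(\pi(t))\tag{6.7}
$$
as $t/\epsilon^2\to\infty$ with $t$ bounded.

*The case $d=1$.* Write $\Delta^{(2)}=D_a\partial_r^2+D_{a'}\partial_{r'}^2$. By (6.7) and dominated convergence, $V/\epsilon$ converges uniformly on pairs to the continuous function
$$
V^0=(1-\Delta^{(2)})^{-1}\big[S(r)\delta(r-r')\big].
$$
Regard $q_2$ and $\tilde q_2$ as measures on ordered pairs. By (5.2) and the claim in the proof of Lemma 5.2, $q_2$ converges weakly to the measure with density $Q$ defined by (2.2).

The measures $\tilde q_2$ have bounded total variation. By (3.2), each of their weak limit points $\mu$ satisfies $Q=(1-\Delta^{(2)})^{-1}\mu$. Along the corresponding subsequence,
$$
\epsilon^{-1}\sum_A\tilde q_AV_A\to\frac12\int V^0d\mu=\frac12\sum_{a,a'}\int S_{aa'}(r)Q_{aa'}(r,r)\,dr.
$$
The equality follows by inserting $e^{s\Delta^{(2)}}$ and letting $s\to0$, since $V^0$ and $Q$ are continuous.

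The last term in (6.6) equals $-\epsilon\sum_\nu Q[\partial_\nu m,\chi\psi^\nu]+o(\epsilon)$. It cancels the term of order $\epsilon$ in (6.1), because
$$
Q[\partial_\nu m,v]=\langle\partial_\nu\psi,v\rangle.\tag{6.8}
$$
To verify (6.8), differentiate (2.1). This gives $(\omega\cdot\partial_\theta+\mathcal A^*)\partial_\nu\psi=-H\partial_\nu m$, and shows that $\langle\partial_\nu\psi,\partial_\mu m\rangle$ is symmetric in $\mu,\nu$. Since $\hat U_\theta(t)\partial_\nu m_\theta=e^{-t}\partial_\nu m_{\theta+\omega t}$, the polarized integrand in (2.2) is then
$$
-\frac d{dt}\Big(e^{-t}\langle\partial_\nu\psi_{\theta+\omega t},v_t\rangle\Big).
$$
This proves (6.8), and hence (2.3).

*The case $d\ge2$.* The terms with the prefactor $\epsilon^d$ in (6.1) and (6.6) are now $o(\lambda)$. We first show that $\tilde q$ can be replaced by $f^{\rm loc}$.

The mass of $\tilde q-f^{\rm loc}$ on sets of diameter at most $\ell$ tends to zero when $\epsilon\to0$ and then $\ell\to0$. Indeed, by (N), the probability that two particles of $A_t$ are within distance $\ell\ge\epsilon$ is at most $C(\ell/\epsilon)^d\pi(t)$. Integrating against $e^{-t}$ proves the property for $q$ and $\partial_\theta q$. The local operations in (6.5) change diameters by $O(\epsilon)$. Each nonlocal term contains a particle placed with bounded density, and so has mass $O(\ell^d)$ on such sets.

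Suppose instead that $\operatorname{diam}A\ge\ell$. Two particles initially at distance at least $\ell$ must come within distance $O(\epsilon)$ before $s^\epsilon_{A_t}$ can be nonzero. Until then they move as independent walks. Points are polar for Brownian motion in $d\ge2$, so by the invariance principle the probability that this happens in bounded time tends to zero. The strong Markov property gives $V_A=o(\lambda)$, uniformly over such sets. We conclude that
$$
\sum_A\tilde q_AV_A=\sum_Af^{\rm loc}_AV_A+o(\lambda).
$$

If $d=2$, only pairs contribute. For a pair of diameter $O(\epsilon)$ near $r$, integrating (6.7) over $\epsilon^2\ll t\ll1$ gives
$$
V_A=\epsilon^2\cdot2|\log\epsilon|\,\frac{S_{aa'}(r)}{4\pi(D_a+D_{a'})}+o(\lambda).
$$
The other times are negligible by (3.1). Summing against $f^{\rm loc}$ gives (2.4). The term $\epsilon^2\langle\psi,J\rangle$ is $o(\lambda)$.

If $d\ge3$, substitute $t=\epsilon^2t'$ in $V_A$. Times $t\ge1$ contribute $O(\epsilon^d)$, and on the rest the integrand is dominated by the integrable function $C(1+t')^{-d/2}$. For a cluster of fixed shape near $r$, it follows that
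$$
\epsilon^{-2}V_A\to\int_0^\infty E_A[s_{A_{t'}}(r)]\,dt',
$$
where the process now runs on $\mathbb Z^d$. Together with (6.1), this gives (2.7). ∎

### 6.2 The noise

Let $\Gamma(\phi)=L(\phi^2)-2\phi L\phi$. We treat one linear combination of the components of $\Theta$ at a time, and write $\Sigma$ for the corresponding variance.

**Lemma 6.2.** If $\phi_\emptyset=0$, then
$$
\|\Gamma(\phi)\|_1\lesssim\epsilon^d\|\tilde\phi\|_*\|\tilde\phi\|_1.
$$
Moreover $\|\Gamma(\Theta)\|_1\lesssim\epsilon^d$, and $\Gamma(\Theta)_\emptyset=\epsilon^d(\Sigma(\theta)+o(1))$ uniformly in $\theta$.

**Proof.** An exchange across $e=\{i,j\}$ changes $\phi$ by
$$
(\eta_j-\eta_i)\sum_{B\cap e=\emptyset}\big(\phi_{B\cup i}-\phi_{B\cup j}-(m_j-m_i)\phi_{B\cup e}\big)w_B.
$$
A flip at $i$ changes it by $(1-2\eta_i)\sum_{B\not\ni i}\phi_{B\cup i}w_B$. Square these expressions and sum them with their rates. The first bound follows from (3.4), and the second from (6.3).

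The $w_B$ are orthogonal under the product measure. The same formulas therefore give, for each $\theta$,
$$
\Gamma(\phi)_\emptyset\le C\sum_A\Big(\phi_A^2+\sum_e(\nabla_e\phi)_A^2\Big)\le C\sum_A\phi_A\tilde\phi_A.
$$
For $\phi=g$, the bounds (3.3) and (6.3) show that the right side is at most
$$
C\epsilon^d\big(\|\tilde g\|_*\|\tilde g_1\|_1+\lambda\|\tilde g\|_*\|\tilde g\|_1\big)=o(\epsilon^d).
$$
A direct computation gives $\Gamma(\xi)_\emptyset=\epsilon^d(\Sigma+O(\epsilon))$. Cauchy–Schwarz controls the cross term. ∎

Let $M$ be the Dynkin martingale of $\Theta$, started at time $t_\epsilon$ and set to zero before. Its jumps are $\lesssim\epsilon^d$ by (6.3), and its bracket is $\int\Gamma(\Theta)\,ds$.

Apply Proposition 5.3 to $\epsilon^{-d}\Gamma(\Theta)$, and call the corrector $g''$. Since $\epsilon^d\|\cdot\|_*\le\|\cdot\|_1$, Lemma 6.2 gives $\Gamma(g'')\lesssim1$. The martingale of $g''$ is therefore $\lesssim\sqrt T$ in $L^2$, uniformly on $[t_\epsilon,T]$. By Theorem 2.3, $w$ is good throughout this interval with probability tending to one. It follows that, for $\epsilon^{-1}\le T\le C\epsilon^{-d}$,
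$$
\frac1T\sup_{t\le T}\Big|\epsilon^{-d}\langle M\rangle_t-\int_0^t\Sigma(\theta_s)\,ds\Big|\to0\quad\text{in probability.}\tag{6.9}
$$

### 6.3 Motion along the manifold

**Proof of Theorem 2.4.** Put $Z^\epsilon_t=\theta_{t/\lambda}-\omega t/\lambda$. By Theorem 2.3, (6.2), Proposition 6.1 and (6.9),
$$
Z^\epsilon_t=\theta_0+\int_0^tb(Z^\epsilon_s+\omega s/\lambda)\,ds+M_{t/\lambda}+o(1),
$$
$$
\langle M\rangle_{t/\lambda}=\frac{\epsilon^d}\lambda\Big(\int_0^t\Sigma(Z^\epsilon_s+\omega s/\lambda)\,ds+o(1)\Big).
$$
The errors tend to zero in probability, locally uniformly in $t$. The coefficients are bounded and the jumps vanish, so $Z^\epsilon$ is tight.

Divide time into intervals of length $\lambda T$, and let first $\epsilon\to0$ and then $T\to\infty$. By equicontinuity, the two integrands can be replaced by $\bar b(Z^\epsilon_s)$ and $\bar\Sigma(Z^\epsilon_s)$.

If $d\ge2$, then $\epsilon^d/\lambda\to0$ and the martingale vanishes. Every limit solves $\dot Z=\bar b(Z)$, which has a unique solution. If $d=1$, then $\epsilon^d/\lambda=1$ and every limit solves the stated martingale problem. This problem is well posed, because $\bar b$ is Lipschitz and the smooth nonnegative matrix $\bar\Sigma$ has a Lipschitz square root (see [10, Chapters 5 and 7]). ∎

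**Proof of Theorem 2.5.** We first make the drift in (6.2) constant, up to $O(\epsilon^{d+1})$.

*Case (a).* Let $\langle b_\epsilon\rangle$ be the mean of $b_\epsilon$ over a period. Let $\varphi(\theta)$ be the periodic solution, with mean zero, of $\omega\varphi'=\langle b_\epsilon\rangle-b_\epsilon$. Then
$$
\mathcal G\varphi=\langle b_\epsilon\rangle-b_\epsilon+\varphi'\xi,\qquad\|\varphi'\xi\|_*\lesssim\lambda.
$$
Add to $\Theta$ both $\varphi$ and the corrector of $\varphi'\xi$ given by Proposition 5.3. The new drift is $\omega+\langle b_\epsilon\rangle$ plus a function of $\theta$ which is $\lesssim\lambda^2$.

Each repetition of this procedure gains another factor $\lambda$, up to logarithms. After finitely many repetitions the drift is $\omega_\epsilon+O(\epsilon^{d+1})$, with $\omega_\epsilon=\omega+\lambda(\bar b+o(1))$. The added terms are $\lesssim\lambda$ in the norms of (6.3), so Lemma 6.2 and (6.9) remain valid.

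*Case (b).* The function $\psi_\theta$ is determined by the long-time behaviour of $U_\theta(t)$, so it is covariant under translations. The construction of $b_\epsilon$ therefore commutes with lattice translations, and $b_\epsilon$ is $\epsilon\mathbb Z^p$-periodic. Its derivatives of every fixed order are $\lesssim\lambda$. Hence it differs from its mean $\langle b_\epsilon\rangle$ by $O(\epsilon^K)$ for every $K$, and we take $\omega_\epsilon=\omega+\langle b_\epsilon\rangle$.

If $\omega=0$ and $m$ is even, the construction also commutes with $(r,\theta)\mapsto(-r,-\theta)$. Then $b_\epsilon$ is odd, and $\omega_\epsilon=0$.

*Conclusion.* In both cases, locally uniformly in $t$ and in probability,
$$
\theta_{\epsilon^{-d}t}-\omega_\epsilon\epsilon^{-d}t=\theta_0+M_{\epsilon^{-d}t}+o(1).
$$
In case (b), $\Sigma$ is constant. In case (a), $\dot\theta=\omega+O(\epsilon^{1/6})$ while $w$ is good, so the time average of $\Sigma(\theta_s)$ converges to $\bar\Sigma$. By (6.9), $\langle M\rangle_{\epsilon^{-d}t}\to\bar\Sigma t$ in both cases. The jumps of $M$ tend to zero uniformly, and the martingale central limit theorem [10, Theorem 7.1.4] completes the proof. ∎
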